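\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,latexsym,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\proof}[1][]{\noindent{\it Proof#1: }}
\newcommand{\qed}{\hspace*{\fill} $\Box$ \vspace{3mm}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Hom}{\operatorname{Hom}^*}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dcat}{{\cal D}}
\newcommand{\bx}{\boxtimes}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}

\begin{document}

{\noindent \Large \bf Obstructions to the collision of critical values\\[3mm]
in versal unfoldings\\[6mm]}
\begin{center}
Claude\\
Autonomous unpublished manuscript
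\end{center}

\begin{abstract}
Vassiliev asked whether two critical values of a Morsification can always be
made to collide when their vanishing cycles have intersection number $0$ or
$\pm1$. We show that this holds for the simple singularities only. For any other
singularity it fails for every Morsification, and for both values of the
intersection number.

For a large class of singularities, including all of corank at least four, we
find collisions which remain impossible when all critical values are allowed to
move. We also obtain braids which fix every vanishing cycle in homology but do
not lift along the Lyashko--Looijenga map. The first obstruction comes from the
radical of a parabolic Milnor lattice. The others come from Floer cohomology in
the Milnor fibres of Brieskorn--Pham polynomials.
\end{abstract}

\section{Introduction}

Let $f:(\CC^n,0)\to(\CC,0)$ be an isolated singularity with Milnor number $\mu$
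and let $f_\la$, $\la\in\CC^\mu$, be a miniversal unfolding. We fix a Milnor
ball, a closed disc $D$ around $0\in\CC$ and a closed ball $B$ around
$0\in\CC^\mu$ in the usual way. Thus for $\la$ in a neighbourhood of $B$ the
fibres of $f_\la$ over $D$ are transversal to the Milnor sphere, and $f_\la$ has
$\mu$ critical values, counted with multiplicity, all interior to $D$. The
\emph{Lyashko--Looijenga map} assigns to $\la$ the divisor of these values. If
they are distinct, $f_\la$ is called a \emph{Morsification}.

An \emph{arc} of a Morsification is an embedded path $\ga$ in the interior of $D$
which joins two critical values and avoids the others. Its two halves determine
two vanishing cycles in the fibre over its midpoint. We call the modulus of
their intersection number the \emph{index} $\ind\ga$.

\paragraph{Definition}
A \emph{free collision} along $\ga$ is a path $\la(s)$, $0\leq s\leq1$, in $B$
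which starts at $\la$ and consists of Morsifications for $s<1$, such that $\ga$
extends to a continuous family of arcs which shrink to a critical value of
multiplicity two of $f_{\la(1)}$. It is a \emph{strict collision} if the two
critical values move on $\ga$ and all others stay fixed.
\\

The singular fibre at the end of a collision has two points of type $A_1$ or one
of type $A_2$, so the index has to be $0$ or $1$. For simple singularities
nothing else is required, since their Lyashko--Looijenga map is finite.

\begin{thm}[Looijenga \cite{lo}, Lyashko \cite{ly}]
\label{simple}
If $f$ is simple, there is a disc $D'\subset D$ around $0$ with the following
property. For every Morsification with critical values in $D'$, every arc in $D'$
has index $0$ or $1$ and admits a strict collision.
\end{thm}

For the parabolic singularities Jaworski \cite{ja} obtained a substitute in which
the parameter may leave $B$ and travel through a global family, see also
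\cite{her}. For more complicated singularities the condition on the index is the
basis of Vassiliev's method of predicting Morsifications with prescribed
properties. He observes in \cite{va} that every non-simple singularity has arcs
of index two. His Problem 1C asks whether there are finer restrictions, or
whether index $0$ or $1$ guarantees a strict collision. We answer this for all
singularities.

\begin{thm}
\label{strict}
Suppose $f$ is not simple. Let $f_\la$ be any Morsification, $D'\subset D$ any
open disc which contains its critical values, and $e\in\{0,1\}$. Then there are
infinitely many non-isotopic arcs of index $e$ in $D'$ which admit no strict
collision.
\end{thm}

The proof uses that $B$ is compact and that the other critical values are fixed.
So one may still hope that the index decides the existence of free collisions,
at least after passing to a larger family. This is not so either. By the
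splitting lemma we write $f=f'(x_1,\dots,x_c)+x_{c+1}^2+\dots+x_n^2$, where $c$ is
the corank. If $c>0$ we denote by $d\geq3$ the multiplicity of $f'$.

\begin{thm}
\label{free}
If $(c-1)(d-2)\geq3$, then every Morsification of $f$ has an arc of index $0$
which admits no free collision.

If in addition $(c,d)$ is none of $(2,5)$, $(3,4)$, $(4,3)$, then it has
infinitely many non-isotopic arcs of index $0$ and of index $1$ which admit no
free collision.
\end{thm}

Here the obstruction is the rank of the Floer cohomology of the two vanishing
cycles. It does not depend on the size of $B$, and it persists in the unfolding of
every singularity which deforms to $f$. The inequality cannot be relaxed for this
obstruction, cf.\ section \ref{special}.

Problem 1A of \cite{va} asks which braids, regarded as loops of configurations in
$D$, fail to lift to $B$. The restriction pointed out there is that lifts can
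reach only finitely many Dynkin diagrams. We find braids which escape it.

\begin{thm}
\label{braid}
Under the hypotheses of the second part of theorem \ref{free}, every
Morsification has an arc whose half twist $\si$ has the following properties.
\begin{enumerate}
\item
The braid $\si^2$ fixes the homology class of the vanishing cycle of every path,
up to sign.
\item
Only finitely many powers of $\si$ lift to paths in $B$ starting at the given
Morsification.
\end{enumerate}
\end{thm}

The use of Floer cohomology as a geometric intersection number of vanishing
cycles goes back to Khovanov and Seidel \cite{ks}, and Keating \cite{ke1} used it
to exclude relations between Dehn twists. For our purpose it is not enough to
have two vanishing cycles with small intersection number and large Floer
cohomology. They must belong to the ends of one embedded arc, that is to a common
distinguished basis. We construct such pairs in section \ref{pham} from the
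description of Brieskorn--Pham singularities by Futaki and Ueda \cite{fu}.
Theorem \ref{strict} does not depend on this. It is proved in sections
\ref{lattices} and \ref{spirals} by classical Picard--Lefschetz theory.

\section{parabolic lattices}
\label{lattices}

Adding squares of new variables to $f$ changes neither the critical values nor
the index of an arc. So we assume from now on that $n\equiv3\bmod4$. The
intersection form $\langle\ ,\ \rangle$ is then symmetric, a vanishing cycle $\de$
has square $-2$, and its monodromy is the reflection
$s_\de(x)=x+\langle x,\de\rangle\de$. We refer to \cite{agv} for the following
facts.

A distinguished system of paths from a base point on $\partial D$ to the critical
values gives a distinguished basis $\de_1,\dots,\de_\mu$ of the Milnor lattice $H$.
Since the base point is never a critical value, we may identify the lattices $H$
for all $\la\in B$. The Seifert form $L$ is given in any distinguished basis by
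$$
L(\de_i,\de_j)=\langle\de_i,\de_j\rangle\ \ (i<j),\qquad
L(\de_i,\de_i)=-1,\qquad L(\de_i,\de_j)=0\ \ (i>j).
$$
It is unimodular and $\langle x,y\rangle=L(x,y)+L(y,x)$. Any two members of a
distinguished basis can be brought to the first two places by Hurwitz moves which
change only the other members.

We consider the three parabolic polynomials
$$
x_1^{a_1}+x_2^{a_2}+x_3^{a_3},\qquad (a_1,a_2,a_3)=(3,3,3),\ (2,4,4),\ (2,3,6).
$$
The Milnor lattice $H_0$ of each is negative semidefinite with a radical $R$ of
rank two. By Pham \cite{ph}
$$
H_0\quad\cong\quad\bigotimes_{\nu=1}^3\ZZ[t_\nu]/(1+t_\nu+\dots+t_\nu^{a_\nu-1}),
$$
where $t_\nu$ is induced by a rotation of the coordinate $x_\nu$ and preserves
$L$. The monodromy is $h=t_1t_2t_3$. It has finite order and its fixed lattice is
$R$. By Hefez and Lazzeri \cite{hl} and Gabrielov \cite{ga}, the monomials $t^I$
with $0\leq i_\nu\leq a_\nu-2$ form a distinguished basis in a suitable order. Two
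distinct monomials $t^I,t^J$ have intersection number $\pm1$ if $I-J$ or $J-I$
belongs to $\{0,1\}^3$, and $0$ otherwise.

\begin{lemma}
\label{pair}
In each of the three cases and for $e\in\{0,1\}$ there is a distinguished basis
$\de_1,\dots,\de_m$ of $H_0$ such that $|\langle\de_1,\de_2\rangle|=e$ and the
linear forms $L(\,\cdot\,,\de_1)$, $L(\,\cdot\,,\de_2)$ are independent on $R$.
\end{lemma}

\proof
Let $v\in H_0\otimes\CC$ be an eigenvector with $t_\nu v=\zeta_\nu v$, where
$\zeta_\nu=\exp(2\pi i/a_\nu)$. Since $\sum1/a_\nu=1$, the vectors $v,\bar v$ form a
basis of $R\otimes\CC$. We have $L(v,t^I)=\zeta^{-I}L(v,1)$, and $L(v,1)\neq0$
because $L$ is non-degenerate. Hence the forms associated to $t^I$ and $t^J$ are
independent on $R$ if and only if $\zeta^{I-J}$ is not real.

For $e=1$ we take the monomials $1,t_3$ in all cases. For $e=0$ we take
$$
t_1,\ t_2t_3\ \text{ for }(3,3,3),\qquad t_2,\ t_3^2\ \text{ for }(2,4,4),\qquad
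1,\ t_3^2\ \text{ for }(2,3,6).
$$
Then we move the chosen pair to the first two places.
\qed

We fix such a basis. Let $h'$ be the monodromy around the last $m-1$ critical
values, which is the ordered product of the reflections in $\de_2,\dots,\de_m$.

\begin{lemma}
\label{orbit}
The vectors $h'^k\de_2$, $k\in\ZZ$, are pairwise distinct. There is $N>0$ such that
$\langle\de_1,h'^k\de_2\rangle=\langle\de_1,\de_2\rangle$ whenever $N$ divides $k$.
\end{lemma}

\proof
The span $H'$ of $\de_2,\dots,\de_m$ is the kernel of $L(\,\cdot\,,\de_1)$. By lemma
\ref{pair} we have $R\cap H'=\ZZ r$ with $L(r,\de_2)\neq0$. The restriction of $h'$
to $H'$ preserves $L$, since up to inversion its matrix is $-L'^{-1}L'^{\,t}$, where
$L'$ is the matrix of $L|_{H'}$. It also fixes $r$. So $L(r,h'x)=L(r,x)$ for
$x\in H'$.

Suppose $h'^k\de_2=\de_2$ for some $k>0$ and put $u=\sum_{j=0}^{k-1}h'^j\de_2$. Then
$u$ is fixed by $h'$. As $\de_2,\dots,\de_m$ are linearly independent, $u$ is fixed
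by each of their reflections and therefore orthogonal to $H'$. In particular
$\langle u,u\rangle=0$, so $u\in R\cap H'$ by semidefiniteness. Now
$2L(r,r)=\langle r,r\rangle=0$ leads to the contradiction
$$
0\quad=\quad L(r,u)\quad=\quad k\,L(r,\de_2).
$$
For $N$ we take the order of $h'$ on the definite lattice $H'/\ZZ r$. If $N$
divides $k$, then $h'^k\de_2-\de_2$ belongs to $R$.
\qed

\section{spirals}
\label{spirals}

We now play the infinite order of $h'$ against the finite order of $h$. Suppose
a disc in $D$ has no critical value on its boundary and is joined to the base
point by a path. Its \emph{vanishing lattice} is the sublattice of $H$ of cycles
which vanish over that disc. It stays constant when $\la$ varies, as long as no
critical value meets the boundary of the disc or the path.

\begin{prop}
\label{spiral}
Suppose a Morsification $f_\la$ has a distinguished basis whose first $m$ members
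have the intersection matrix of a basis as in lemma \ref{pair}. Then every open
disc $D'\subset D$ around its critical values contains infinitely many
non-isotopic arcs of index $e$ which admit no strict collision.
\end{prop}

\proof
Let $p_1,\dots,p_\mu$ be the paths and $z_1,\dots,z_\mu$ their end points. We
identify $H_0$ with the span of the first $m$ vanishing cycles. After an isotopy
of the paths we find closed discs $K\subset U'\subset U\subset D'$, each in the
interior of the next, such that
\begin{enumerate}
\item
the critical values in $U$ are $z_1,\dots,z_m$, those in $U'$ are
$z_2,\dots,z_m$, and those in $K$ are $z_3,\dots,z_m$,
\item
the paths $p_1,\dots,p_m$ share a tail up to a point $q\in\partial U$ and stay in
$U$ afterwards,
\item
each of them crosses $\partial U'$, respectively $\partial K$, once if it ends
inside, and not at all otherwise.
\end{enumerate}
The monodromies along $\partial U$ and $\partial U'$ act on $H_0$ as $h$ and $h'$.

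Let $\ga$ be the arc from $z_1$ to $z_2$ formed by the parts of $p_1,p_2$ in $U$,
pushed off $q$. Let $T$ be a Dehn twist supported in a thin annulus around
$\partial U'$ and put $\ga_k=T^k(\ga)$. These arcs are pairwise non-isotopic, and
all of them lie in one compact subset $Z$ of the interior of $U-K$. For a suitable
direction of $T$ the vanishing cycles of $\ga_k$ are $\de_1$ and $h'^k\de_2$. We
consider only multiples $k$ of $N$. Then $\ga_k$ has index $e$ by lemma
\ref{orbit}, and
$$
M_k\quad=\quad\ZZ\de_1+\ZZ\,h'^k\de_2
$$
is a definite lattice. It has at most six vectors of square $-2$. By lemma
\ref{orbit} again, no lattice can be equal to $M_k$ for infinitely many $k$.

Suppose $\ga_k$ admits a strict collision, which ends at $\la_k\in B$ with the
double critical value $w_k\in\ga_k$. Take a thin disc around $\ga_k$ and join it to
the base point along $p_1$. Its vanishing lattice is $M_k$. During the collision
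no critical value meets the boundary of this disc, its path or $\partial U$. So
for $f_{\la_k}$ the monodromy along $\partial U$ still acts as $h$ on $H_0$, and
$M_k$ is the vanishing lattice of $w_k$ along the tail followed by some simple
path from $q$ in $U-K$.

Now $w_k$ is the only critical value of $f_{\la_k}$ in the annulus $U-K$. Any two
simple paths from $q$ to $w_k$ in this annulus are isotopic up to a power of the
Dehn twist along $\partial U$. Hence the vanishing lattice of $w_k$ along
\emph{any} such path has the form $h^jM_k$.

Suppose this happens for infinitely many $k$. Since $B$ and $Z$ are compact, we
may pass to a subsequence with $\la_k\to\la_\infty\in B$ and $w_k\to w_\infty\in Z$.
The critical values of $f_{\la_\infty}$ are $w_\infty,z_3,\dots,z_\mu$. Choose a
small disc around $w_\infty$ and a simple path to it from $q$, both in $U-K$, and
let $M$ be the corresponding vanishing lattice of $f_{\la_\infty}$. For almost all
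$k$ in the subsequence it is also the vanishing lattice of $f_{\la_k}$, so
$M=h^{j_k}M_k$ for some $j_k$. As $h$ has finite order on $H_0$, infinitely many
$M_k$ coincide, which we have excluded. So only finitely many of the arcs under
consideration admit a strict collision.
\qed

\section{the rank of an arc}
\label{rank}

The Milnor fibre is an exact symplectic manifold, and the two vanishing cycles of
an arc are represented by Lagrangian spheres $V,V'$. We use Floer cohomology with
complex coefficients.

\paragraph{Definition}
The \emph{rank} of an arc $\ga$ is $\rk\ga=\dim HF^*(V,V')$.
\\

We need the following standard facts. For (F1) and (F2) see \cite{se1} and
\cite[Part III]{se2}. For (F3) see \cite[section 9]{ke1} and
\cite[section 2]{ke2}.
\begin{enumerate}
\item[(F1)]
The group $HF^*(V,V')$ is constant in continuous families of Morsifications and
arcs. Its Euler characteristic is $\pm\ind\ga$.
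\item[(F2)]
A distinguished system of paths determines a full exceptional collection
$V_1,\dots,V_\mu$ in a triangulated category, the derived directed Fukaya category
of $f$. The objects are defined up to shift, and the total morphism space is
$\Hom(V_i,V_j)=HF^*(V_i,V_j)$ for $i<j$. A Hurwitz move of the paths changes the
collection by the corresponding mutation.
\item[(F3)]
Suppose a singularity $g$ occurs as a critical point in the unfolding of $f$. Then
the Milnor fibre of $g$ embeds as a Liouville subdomain in that of $f$, compatibly
with vanishing cycles, and the Floer groups of the vanishing cycles of $g$ are the
same in both fibres.
\end{enumerate}

\begin{lemma}
\label{obstruction}
An arc which admits a free collision has rank at most one.
\end{lemma}

\proof
By (F1) we may compute the rank close to the end of the collision. If the singular
fibre has two points of type $A_1$, the vanishing cycles are disjoint and the rank
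is $0$. If it has a point of type $A_2$, we may compute in its Milnor fibre by
(F3). There the two spheres meet transversally in one point, so the rank is $1$.
\qed

We write $g\preceq f$ if there are Morsifications of $g$ and $f$ and an orientation
preserving embedding of the disc of $g$ into that of $f$ with two properties. It
maps the critical values of the first bijectively onto those of the second which
lie in its image, and it preserves index and rank of all arcs. The Morsifications
of a singularity form a connected set. So by (F1) their choice is irrelevant and
the relation is transitive.

\begin{lemma}
\label{adjacent}
Let $l\leq c$ and $2\leq a_1,\dots,a_l\leq d$. Then
$$
g\quad=\quad x_1^{a_1}+\dots+x_l^{a_l}+x_{l+1}^2+\dots+x_n^2\quad\preceq\quad f.
$$
\end{lemma}

\proof
By (F3) we have $g'\preceq g''$ whenever $g'$ occurs in the unfolding of $g''$. If
the Milnor numbers agree, the small disc contains all critical values, so we also
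have $g''\preceq g'$. Therefore any two members of a connected family with constant
Milnor number are related in both directions.

Give $x_\nu$ the weight $1/a_\nu$ for $\nu\leq l$ and the weight $1/2$ otherwise. All
monomials of $f$ have weight at least $1$. Hence $f+sg$ is
semi-quasihomogeneous for all but finitely many $s\in\CC$. The germs $f+sg$ with
these $s$, rescaled for large $s$, form together with $g$ a connected family with
constant Milnor number. For small $s$ they occur in the unfolding of $f$.
\qed

\section{Brieskorn Pham collections}
\label{pham}

Let $A_m$ be the path algebra of the quiver $1\to2\to\dots\to m$. Its
indecomposable representations are the intervals $[i,j]$, and $S_i=[i,i]$ are the
simple ones. For a representation $M$ the space $\Hom([i,j],M)$ is the cohomology
of the complex
\begin{equation}
\label{hom}
M_i\longrightarrow M_{j+1}
\end{equation}
in degrees $0$ and $1$, where $M_{m+1}=0$. We put
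$$
\dcat(a_1,\dots,a_n)\quad=\quad D^b(A_{a_1-1}\otimes\dots\otimes A_{a_n-1}).
$$
Entries $a_\nu=2$ may be omitted. Morphisms between external tensor products
$\bx$ are given by the K\"unneth formula.

\begin{prop}[Futaki, Ueda \cite{fu}]
\label{futaki}
The derived directed Fukaya category of $x_1^{a_1}+\dots+x_n^{a_n}$ is equivalent to
$\dcat(a_1,\dots,a_n)$, in such a way that the vanishing cycles of a distinguished
system of paths correspond to the objects $S_{i_1}\bx\dots\bx S_{i_n}$.
\end{prop}

Any two orders which make these objects an exceptional collection differ by
transpositions of orthogonal neighbours, and these are mutations.

\subsection{geometric sequences}

Recall that the left mutation replaces an exceptional pair $(E,F)$ by
$$
\big(\Cone(\Hom(E,F)\otimes E\to F),\ E\big),
$$
and that the right mutation is its inverse.

\paragraph{Definition}
A full exceptional collection in $\dcat(a_1,\dots,a_n)$ is \emph{geometric} if it
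arises from the collection of proposition \ref{futaki} by mutations and shifts. A
\emph{geometric sequence} is a subsequence of a geometric collection.
\\

We can move a geometric sequence to the front of a geometric collection by
mutating the other objects to the right. So geometric sequences are closed under
mutation. Moreover by (F2) a geometric pair $(E,F)$ yields an arc of the
Brieskorn--Pham polynomial whose Floer group is $\Hom(E,F)$, up to shift.

In $\dcat(m+1)=D^b(A_m)$ every exceptional sequence is geometric, by
Crawley-Boevey \cite{cb}. This applies to each interval, and to the collection of
projectives $P_j=[m+1-j,m]$, $1\leq j\leq m$. For $i\leq j$ the space
$\Hom(P_i,P_j)$ is spanned by the inclusion.

The next lemma is the source of all our examples. Its point is that no relation
between the objects $Z_j$ is required.

\begin{lemma}
\label{columns}
If $\EE_1,\dots,\EE_m$ are geometric sequences in $\dcat=\dcat(a_1,\dots,a_l)$, then
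$$
(\EE_1\bx P_1,\ \dots,\ \EE_m\bx P_m)
$$
is a geometric sequence in $\dcat(a_1,\dots,a_l,m+1)$. In particular this holds for
$(Z_1\bx P_1,\dots,Z_m\bx P_m)$ with arbitrary geometric objects $Z_j$.
\end{lemma}

\proof
We may assume that all $\EE_j$ are full. Let $\EE$ be the initial collection of
$\dcat$, so $(\EE\bx S_1,\dots,\EE\bx S_m)$ is geometric. Suppose the left mutation
of a pair $(Q,Q')$ in $D^b(A_m)$ is $(Q'',Q)$. For each $E$ in $\EE$ there is a
triangle
$$
E\bx\big(\Hom(Q,Q')\otimes Q\big)\longrightarrow E\bx Q'\longrightarrow E\bx Q''.
$$
Its first term belongs to the subcategory generated by $\EE\bx Q$, and its last
term is right orthogonal to that subcategory. Hence the mutation of the block
$\EE\bx Q'$ through the block $\EE\bx Q$ is $\EE\bx Q''$. So we can imitate a chain
of mutations from $(S_j)$ to $(P_j)$ and find that
$(\EE\bx P_1,\dots,\EE\bx P_m)$ is geometric. Finally each functor $-\bx P_j$ is
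fully faithful, so mutations inside the $j$-th block transform it into
$\EE_j\bx P_j$.
\qed

Suppose $u:Z\to Z'$ spans $\Hom(Z,Z')$. Then the left mutation of
$(Z\bx P_j,Z'\bx P_{j+1})$ produces the object
$$
C_j(u)\quad=\quad\Cone(Z\bx P_j\to Z'\bx P_{j+1}).
$$

\begin{lemma}
\label{cones}
For any object $W$ and $k>j$, and for a second such morphism $v$ and $i>j+1$,
\begin{eqnarray*}
\Hom(C_j(u),W\bx P_k) & \cong & \Hom(\Cone u,W),\\
\Hom(C_j(u),C_i(v)) & \cong & \Hom(\Cone u,\Cone v).
\end{eqnarray*}
\end{lemma}

\proof
Put $Q_j=P_{j+1}/P_j$. We have $\Hom(Q_j,P_k)=0$ for $k>j$ and $\Hom(P_k,Q_j)=0$ for
$k\leq j$. The morphism which defines $C_j(u)$ factors through $Z\bx P_{j+1}$ and
through $Z'\bx P_j$. So the octahedral axiom gives triangles
$$
Z\bx Q_j\to C_j(u)\to(\Cone u)\bx P_{j+1},\qquad
(\Cone u)\bx P_j\to C_j(u)\to Z'\bx Q_j.
$$
By the first we may replace $C_j(u)$ by $(\Cone u)\bx P_{j+1}$ in both formulas. By
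the second we may then replace $C_i(v)$ by $(\Cone v)\bx P_i$. The K\"unneth formula
gives the claim.
\qed

\subsection{cancelling pairs}

\paragraph{Definition}
A geometric pair $(E,F)$ is \emph{cancelling} if $\Hom(E,F)$ has dimension $2$ and
Euler characteristic $0$. A geometric triple $(E,F,G)$ is \emph{cancelling} if
$(E,F)$ is cancelling, $\dim\Hom(E,G)=1$ and $\Hom(F,G)=0$.

\begin{lemma}
\label{quintic}
There is a cancelling pair in $\dcat(5,5)$ and a cancelling triple in $\dcat(5,6)$.
\end{lemma}

\proof
In $D^b(A_4)$ consider non-zero morphisms $u:[2,3]\to[1,2]$ and $v:[2,4]\to[1,3]$.
By (\ref{hom}) each spans its total morphism space. Since $A_4$ is hereditary, a
cone is the sum of the cokernel and the shifted kernel, so
$$
\Cone u\ \cong\ S_1\oplus S_3[1],\qquad\Cone v\ \cong\ S_1\oplus S_4[1].
$$
We apply lemma \ref{columns} to the objects $[2,3],[1,2],[2,4],[1,3]$. Two mutations
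show that $E=C_1(u)$, $F=C_3(v)$ form a geometric pair. By lemma \ref{cones}
$$
\Hom(E,F)\quad\cong\quad\Hom(S_1,S_1)\oplus\Hom(S_3,S_4),
$$
the other two summands being zero. This space has one generator in degree $0$ and
one in degree $1$.

In $\dcat(5,6)$ we keep $E,F$ and append $G=S_3\bx P_5$. By lemma \ref{cones} the
space $\Hom(E,G)\cong\Hom(S_1\oplus S_3[1],S_3)$ has dimension one, while
$\Hom(F,G)\cong\Hom(S_1\oplus S_4[1],S_3)$ vanishes.
\qed

\begin{lemma}
\label{quartic}
There is a cancelling pair in $\dcat(4,4,4)$.
\end{lemma}

\proof
In $D^b(A_3)$ put $Y=[2,3]$ and $Y'=[1,2]$. By (\ref{hom}) the spaces $\Hom(Y,Y')$
and $\Hom(Y',Y)$ are one-dimensional, in degrees $0$ and $1$ respectively. The
objects $Z=Y\bx Y$ and $Z'=Y'\bx Y'$ of $\dcat(4,4)$ are geometric by lemma
\ref{columns}. Let $u$ span $\Hom(Z,Z')$. We apply lemma \ref{columns} again, to
$Z,Z',Z$, and get the geometric pair $E=C_1(u)$, $F=Z\bx P_3$. By lemma \ref{cones}
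there is an exact triangle
$$
\Hom(E,F)\longrightarrow\Hom(Z',Z)\longrightarrow\Hom(Z,Z).
$$
The last two terms are one-dimensional, in degrees $2$ and $0$. So the map between
them vanishes, and $\Hom(E,F)$ has one generator in each of the degrees $1$ and $2$.
\qed

\begin{lemma}
\label{cubic}
There is a cancelling pair in $\dcat(3,3,3,3)$.
\end{lemma}

\proof
In $D^b(A_2)$ put $Y_1=S_2$, $Y_2=[1,2]$, $Y_3=S_1$, and let $Z_i=Y_i\bx Y_i\bx Y_i$.
By (\ref{hom}) the spaces
$$
\Hom(Z_1,Z_2),\qquad\Hom(Z_2,Z_3),\qquad\Hom(Z_3,Z_1)
$$
are one-dimensional, in degrees $0$, $0$ and $3$, and the three spaces in the
opposite directions vanish. The pairs $(Z_1,Z_2)$ and $(Z_2,Z_3)$ are geometric in
$\dcat(3,3,3)$. For the first this is lemma \ref{columns}. For the second the same
proof applies with $(Y_2,Y_3)$ in place of $(P_1,P_2)$. Hence
$$
X=\Cone(Z_1\to Z_2),\qquad X'=\Cone(Z_2\to Z_3)
$$
are geometric objects, and $E=X'\bx P_1$, $F=X\bx P_2$ form a geometric pair with
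$\Hom(E,F)\cong\Hom(X',X)$. In the exact triangle
$$
\Hom(X',X)\longrightarrow\Hom(Z_3,X)\longrightarrow\Hom(Z_2,X)
$$
the middle term is $\Hom(Z_3,Z_1[1])$, which is one-dimensional in degree $2$. The
last term is $\Hom(Z_2,Z_2)$. We conclude as in the previous lemma.
\qed

\begin{lemma}
\label{cube}
If $\dcat(a_1,\dots,a_l)$ has a cancelling pair, then $\dcat(a_1,\dots,a_l,3)$ has a
cancelling triple.
\end{lemma}

\proof
If $(E,F)$ is cancelling, then $(E\bx P_1,F\bx P_1,E\bx P_2)$ is geometric by lemma
\ref{columns}. It is cancelling since $\Hom(E,E)=\CC$ and $\Hom(F,E)=0$.
\qed

\subsection{twisting along a cancelling pair}

The estimate in the next proof is of the kind used for Dehn twists in \cite{ke1}.

\begin{prop}
\label{growth}
Suppose $\dcat(a_1,\dots,a_n)$ has a cancelling triple. Then a Morsification of
$x_1^{a_1}+\dots+x_n^{a_n}$ has arcs $\ga,\eta$ such that $\ind\ga=0$ and the half
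twist $\si$ along $\ga$ satisfies, for all $k\in\ZZ$,
$$
\rk\si^k(\eta)\ \geq\ |k|,\qquad
\ind\si^k(\eta)\ =\
\begin{cases}0&\text{if $k$ is even,}\\1&\text{if $k$ is odd.}\end{cases}
$$
\end{prop}

\proof
We realise the triple $(E,F,G)$ by the first three paths of a distinguished system.
Let $\ga$ be the arc formed by the first two paths and $\eta$ the arc formed by the
second and third. Put $E_{-1}=E$ and $E_0=F$. Iterated mutation in both directions
gives exceptional pairs $(E_{k-1},E_k)$, $k\in\ZZ$, and triangles
\begin{equation}
\label{helix}
E_{k-1}\longrightarrow W_k\otimes E_k\longrightarrow E_{k+1},\qquad
W_k\ \cong\ \Hom(E_k,E_{k+1})\ \cong\ \Hom(E_{k-1},E_k)^\vee.
\end{equation}
In particular every $W_k$ has dimension $2$ and Euler characteristic $0$. The half
twist acts on the system of paths by a Hurwitz move and fixes the third path. So
the Floer group of $\si^k(\eta)$ is $\Hom(E_{\pm k},G)$, with a sign which does not
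depend on $k$.

Put $d_k=\dim\Hom(E_k,G)$, so $d_{-1}=1$ and $d_0=0$. The long exact sequences of
(\ref{helix}) give $d_1=d_{-1}=1$ and
$$
2d_k\quad\leq\quad d_{k-1}+d_{k+1}.
$$
The sequence is therefore convex and $d_k\geq|k|$. The same sequences show that
the Euler characteristics of $\Hom(E_{k-1},G)$ and $\Hom(E_{k+1},G)$ add up to zero,
which gives the index.
\qed

\section{Conclusion}

It remains to put the pieces together.\\

\proof[ of theorem \ref{strict}]
A singularity which is not simple deforms to a parabolic one, cf.\ \cite{agv}. Up
to squares, each of the three parabolic families is a connected family with
constant Milnor number which contains one of the polynomials of section
\ref{lattices}. The intersection matrices of distinguished bases are constant in
such a family. A distinguished basis of the parabolic singularity extends to one of
$f$, and the set of distinguished bases of $f$ does not depend on the
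Morsification. So proposition \ref{spiral} applies to every Morsification of $f$,
for $e=0$ and for $e=1$.
\qed

\proof[ of theorem \ref{free}]
The inequality $(c-1)(d-2)\geq3$ means that $(c,d)$ is, in both entries, at least
one of $(2,5)$, $(3,4)$, $(4,3)$. By lemma \ref{adjacent} we have $g\preceq f$ for a
Brieskorn--Pham polynomial $g$ whose exponents other than $2$ are
$$
(5,5),\qquad(4,4,4)\qquad\text{or}\qquad(3,3,3,3).
$$
Lemmas \ref{quintic}, \ref{quartic} and \ref{cubic} provide an arc of index $0$ and
rank $2$ for $g$, hence for every Morsification of $f$. It admits no free collision
by lemma \ref{obstruction}.

If $(c,d)$ is none of the three minimal pairs, it is at least one of $(2,6)$,
$(3,5)$, $(4,4)$, $(5,3)$. We may then take the exponents
$$
(5,6),\qquad(5,5,3),\qquad(4,4,4,3)\qquad\text{or}\qquad(3,3,3,3,3).
$$
By lemmas \ref{quintic}--\ref{cube} there is a cancelling triple in each case. Thus
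every Morsification of $f$ has arcs $\ga,\eta$ as in proposition \ref{growth}. For
$|k|\geq2$ the arc $\si^k(\eta)$ admits no free collision. Since the ranks are
unbounded, these arcs represent infinitely many isotopy classes of either index.
\qed

\proof[ of theorem \ref{braid}]
We keep the arcs $\ga,\eta$ of the previous proof. The braid $\si^2$ is the Dehn
twist along the boundary of a thin disc around $\ga$. The two vanishing cycles
$\de,\de'$ of $\ga$ are orthogonal. So the monodromy $s_\de s_{\de'}$ along that
boundary commutes with $s_\de$ and $s_{\de'}$, and it changes only the signs of $\de$
and $\de'$. Consequently the twist does not alter the transport along a path which
passes through the disc, and it alters at most the sign of a cycle which vanishes
in the disc. This proves i).

The Lyashko--Looijenga map is locally biholomorphic at Morsifications, so its
fibre through $\la$ in the compact ball $B$ is finite. Let $b$ be the maximum of
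the ranks of the arc $\eta$ with respect to the Morsifications in this fibre. If
$\si^k$ lifts to a path from $\la$ to $\la'$, this path carries the arc
$\si^{-k}(\eta)$ of $f_\la$ to the arc $\eta$ of $f_{\la'}$. By (F1) and proposition
\ref{growth} we get $|k|\leq b$.
\qed

\subsection{simple, parabolic and hyperbolic singularities}
\label{special}

For these singularities the rank of an arc is equal to its index. By (F3) it
suffices to treat the hyperbolic singularities $T_{p,q,r}$, since the others occur
in their unfoldings. Keating \cite{ke2} has shown that the derived directed Fukaya
category of $T_{p,q,r}$ is the derived category of coherent sheaves on a weighted
projective line. That category of sheaves is hereditary, so up to shifts an
exceptional pair $(E,F)$ consists of sheaves. By the lemma of Happel and Ringel
\cite[4.1]{har}, the vanishing of $\operatorname{Ext}^1(F,E)$ forces a non-zero
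morphism $E\to F$ to be injective or surjective. If there is one, then
$\operatorname{Ext}^1(E,F)$ is a quotient of $\operatorname{Ext}^1(F,F)$ or of
$\operatorname{Ext}^1(E,E)$ and vanishes. So $\Hom(E,F)$ is concentrated in one
degree.

Every pair $(c,d)$ with $(c-1)(d-2)<3$ belongs to some simple or parabolic
singularity. Hence no weaker condition on $c$ and $d$ forces an arc whose rank
exceeds its index. We also see that the two obstructions are different. For a
parabolic singularity the arcs of theorem \ref{strict} have rank at most one and
still admit no strict collision.

We do not know whether every arc of rank at most one admits a free collision, nor
exactly which singularities have an arc whose rank exceeds its index.

\end{document}
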